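\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{fullpage}

\title{Counting Ruelle resonances for Gevrey hyperbolic diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\n}[1]{\left\|#1\right\|}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ent}{Ent}

\newtheorem{lm}{Lemma}[section]
\newtheorem{prop}[lm]{Proposition}
\newtheorem{cor}[lm]{Corollary}
\newtheorem{thm}[lm]{Theorem}
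\theoremstyle{definition}
\newtheorem{rmq}[lm]{Remark}
\newtheorem{df}[lm]{Definition}

\begin{document}

\begin{abstract}
We give upper and lower bounds on the number $N(r)$ of Ruelle resonances of modulus at least $r$ for a $\sigma$-Gevrey diffeomorphism on a hyperbolic basic set $K$ in dimension $d$. The upper bounds hold for all Gevrey weights and the lower bounds for typical ones. We always have $N(r)=O(|\log r|^{d+(\sigma-1)\delta})$ when $\delta$ exceeds the upper box dimension of $K$. On surfaces, and more generally on conformal basic sets, the optimal exponent is $d+(\sigma-1)\delta_T$, where $\delta_T$ is the supremum of the dimensions of the ergodic measures. For transitive Anosov diffeomorphisms in any dimension, the known exponent $\sigma d$ is optimal if and only if there is an invariant volume.
\end{abstract}

\maketitle

\section*{Introduction}

This paper is about the number of \emph{Ruelle resonances} of a uniformly hyperbolic diffeomorphism of Gevrey regularity. Let $T$ be a diffeomorphism of a $d$-dimensional manifold, $K$ a hyperbolic basic set for $T$, and $g$ a weight. The resonances are the eigenvalues of $u\mapsto g\cdot(u\circ T)$ on suitable anisotropic spaces. We write $N_g(r)$ for the number of those of modulus at least $r$.

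J\'ez\'equel showed in \cite{J20} that $N_g$ obeys no general bound in the $\mathcal C^\infty$ category. For $\sigma$-Gevrey systems, his main theorem gives
\begin{equation}\label{old}
N_g(r)\underset{r\to0}{=}O\left(|\log r|^{1+\beta}\right)\quad\text{for all }\beta>2+(\sigma+1)d,
\end{equation}
together with a bound on the dynamical determinant. He later lowered the exponent to $\sigma d$ for Anosov diffeomorphisms \cite[Appendix B]{J24}, and proved the corresponding bound for basic sets of Gevrey flows \cite{J26}. For real-analytic Anosov diffeomorphisms the exponent is at most $d$, and this value is reached on a dense set when the manifold is the two-torus \cite{J24}. We know of no earlier bound for Gevrey systems that takes the size of $K$ into account, and of no earlier lower bound for them with an exponent larger than $d$.

We prove that $N_g(r)$ is governed by how evenly an \emph{invariant} measure can be spread at the scale $h=|\log r|^{1-\sigma}$. Theorem \ref{main} gives an upper bound for all weights and a lower bound for typical weights, both in these terms. One consequence is a fractal bound with exponent $d+(\sigma-1)\delta$, for any $\delta$ larger than the upper box dimension of $K$. However, the dimension of $K$ is not in general the right quantity. On a surface we determine the optimal exponent for every basic set, and it involves the dimensions of the ergodic measures instead (Theorem \ref{conformal}). For a transitive Anosov diffeomorphism, the order $|\log r|^{\sigma d}$ is typical when there is an invariant volume, and otherwise every weight gives a smaller exponent (Theorem \ref{anosov}). What we leave open is stated in Remark \ref{open}.

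For the upper bound, we cut the weight into pieces supported in balls of radius $h$ and attach a complex variable to each piece. The determinant becomes an entire function of many variables. Its Taylor coefficients are bounded by singular value estimates, and they vanish unless their multi-index is the distribution of a finite union of periodic orbits. For the lower bound, we use network flows to turn a well spread invariant measure into a large \emph{separated} set of periodic orbits, and we concentrate a weight near that set.

Several ingredients come from earlier work. Replacing $T$ by a system of local hyperbolic maps goes back to Rugh \cite{Rugh}. The weights on Fourier coefficients are those of Faure and Roy \cite{FR}, adapted to Gevrey regularity in \cite{J24,J26}. Fractal bounds on resonances originate in \cite{Sj}, and covering the invariant set at a scale that depends on the spectral parameter is the method of Guillop\'e, Lin and Zworski \cite{GLZ}. The passage from special examples to typical ones through holomorphic dependence is due to Christiansen \cite{Chr}, and was brought to transfer operators by Bandtlow and Naud \cite{BN}. The first step of our construction of periodic orbits is a variant of Lax's approximation by permutations \cite{Lax}.

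The results are stated in \S\ref{settings}. In \S\ref{cutoffs} we construct the cutoff functions that we need, and in \S\ref{matrix} we write the dynamical determinant as a Fredholm determinant. The upper bound is proved in \S\ref{upper}. Separated invariant sets are constructed in \S\ref{separated} and used in \S\ref{lower} to prove the lower bound. Finally, \S\ref{dimension} contains the proofs of Theorems \ref{conformal} and \ref{anosov}.

\section{Settings and statement of results}\label{settings}

Fix $\sigma>1$. A function on an open subset of $\R^d$ is \emph{$\sigma$-Gevrey} if on each compact set its derivatives satisfy $|\partial^\alpha f|\le CR^{|\alpha|}|\alpha|!^\sigma$ for some $C,R$. Throughout, $M$ is a $\sigma$-Gevrey manifold of dimension $d$ and $T:M\to M$ is a $\sigma$-Gevrey diffeomorphism. We fix a \emph{hyperbolic basic set} $K$, that is, a compact, invariant, isolated, transitive hyperbolic set, with splitting $E^u\oplus E^s$. A \emph{weight} is a $\sigma$-Gevrey function $g:M\to\C$. Its dynamical determinant is
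\begin{equation}\label{det}
d_{T,g}(z)=\exp\Bigg(-\sum_{m\ge1}\frac{z^m}{m}\sum_{\substack{x\in K\\T^mx=x}}\frac{\prod_{j=0}^{m-1}g(T^jx)}{|\det(I-D_xT^m)|}\Bigg)=\sum_{n\ge0}a_n(g)z^n .
\end{equation}
This function is entire, and the Ruelle resonances are the inverses of its zeros, with multiplicity \cite[Theorem 1.5]{BT}. Notice that $a_n(g)$ is a homogeneous polynomial of degree $n$ in finitely many values of $g$ on $K$.

We endow $M$ with a Riemannian metric and write $B(x,h)$ for closed balls. For $S\subseteq K$, let $\cN(S,h)$ be the least number of balls of radius $h$ centered in $K$ that cover $S$. Let $\M$ be the set of $T$-invariant probability measures on $K$.

\begin{df}[Invariant capacities]
For $h>0$ and $1<q<\infty$, set
\[
Z_q(h)=\sup_{\mu\in\M}\left(\int\mu(B(x,h))^{q-1}\,\mathrm d\mu(x)\right)^{-\frac1{q-1}},\qquad
Z_\infty(h)=\sup_{\mu\in\M}\Big(\sup_{x\in K}\mu(B(x,h))\Big)^{-1}.
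\]
\end{df}

Both quantities measure the number of balls of radius $h$ over which an invariant measure can be spread.

\begin{df}[Typical weights]
A property holds for \emph{typical weights} if there is a weight $\psi\ge0$ such that, for every weight $g$, the set of $t\in\C$ for which $g+t\psi$ fails to have the property has Hausdorff dimension zero.
\end{df}

Such a property holds in particular for the positive weight $1+t\psi$, for almost every $t>0$. Here is our main result.

\begin{thm}\label{main}
Let $p=1+\frac1{\sigma d}$.
\begin{enumerate}[label=(\roman*)]
\item For every weight $g$ there is $C>0$ such that, for all large $L$,
\[
N_g(e^{-L})\le CL^dZ_p(L^{1-\sigma})\quad\text{and}\quad\sup_{|z|\le e^L}\log|d_{T,g}(z)|\le CL^{d+1}Z_p(L^{1-\sigma}).
\]
\item For typical weights $g$ there is $c>0$ such that, for all large $L$,
\[
N_g(e^{-L})\ge cL^dZ_\infty(L^{1-\sigma})\quad\text{and}\quad\sup_{|z|\le e^L}\log|d_{T,g}(z)|\ge cL^{d+1}Z_\infty(L^{1-\sigma}).
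\]
\end{enumerate}
\end{thm}

The following lemma is all that we need in order to estimate the capacities from above.

\begin{lm}\label{cap}
Let $1<q<\infty$ and $0<h\le1$. If a Borel set $S\subseteq K$ satisfies $\mu(S)\ge\alpha>0$ for all $\mu\in\M$, then $Z_q(h)\le C\alpha^{-q/(q-1)}\cN(S,h)$. Moreover,
\[
1\le Z_\infty(h)\le Z_q(h)\le C\cN(K,h)\le C'h^{-d}\quad\text{and}\quad Z_\infty(h/2)\le CZ_\infty(h).
\]
\end{lm}

\begin{proof}
Split $S$ into $k\le C\cN(S,h)$ Borel sets $Q_j$ of diameter at most $h$. By H\"older's inequality,
\[
\int\mu(B(x,h))^{q-1}\,\mathrm d\mu(x)\ge\sum_j\mu(Q_j)^q\ge k^{1-q}\alpha^q.
\]
This gives the first claim and, with $S=K$, the bound by $\cN(K,h)$. The last inequality holds because $K\cap B(x,h)$ is covered by a bounded number of balls of radius $h/2$ centered in $K$. The others are immediate.
\end{proof}

We state the consequences of Theorem \ref{main} for $N_g$ only. For the determinant, add one to each exponent.

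\begin{cor}\label{box}
For every weight, $N_g(r)=O(|\log r|^{\sigma d})$, and
\[
N_g(r)=O\big(|\log r|^{d+(\sigma-1)\delta}\big)
\]
for every $\delta$ larger than the upper box dimension of $K$. If some $\mu\in\M$ satisfies $\mu(B(x,h))\asymp h^\delta$ uniformly for $x\in K$ and $h\le1$, then the displayed bound holds for this value of $\delta$, and $N_g(r)\asymp|\log r|^{d+(\sigma-1)\delta}$ for typical weights.
\end{cor}

Indeed, in the last case $Z_\infty(h)\ge ch^{-\delta}$ and $\cN(K,h)\le Ch^{-\delta}$. Corollary \ref{box} improves \eqref{old} for all basic sets.

We say that $K$ is \emph{conformal} if $E^u$ and $E^s$ are non-trivial and carry continuous Euclidean norms for which $DT|_{E^u}$ and $DT|_{E^s}$ are multiples of isometries. Every infinite basic set on a surface is conformal. An ergodic measure $\mu$ on a conformal set has two Lyapunov exponents $\chi^u(\mu)>0>-\chi^s(\mu)$. Writing $\Ent(\mu)$ for its entropy, we set
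\[
\delta_T=\sup_{\mu\in\M\text{ ergodic}}\Ent(\mu)\left(\frac1{\chi^u(\mu)}+\frac1{\chi^s(\mu)}\right).
\]
On a surface, Young's formula \cite{Young} identifies $\delta_T$ with the supremum of the Hausdorff dimensions of the ergodic measures. It is usually smaller than the dimension of $K$, see \cite{MM,BW}.

\begin{thm}\label{conformal}
If $K$ is conformal, then for every weight
\[
\limsup_{r\to0}\frac{\log N_g(r)}{\log|\log r|}\le d+(\sigma-1)\delta_T .
\]
For typical weights, the limit exists and is equal to the right-hand side.
\end{thm}

\begin{thm}\label{anosov}
Assume that $K=M$, so that $T$ is a transitive Anosov diffeomorphism.
\begin{enumerate}[label=(\roman*)]
\item If $T$ preserves a measure with a continuous positive density, then $N_g(r)\asymp|\log r|^{\sigma d}$ for typical weights.
\item Otherwise there is $\delta<d$, depending only on $T$, such that $N_g(r)=O(|\log r|^{d+(\sigma-1)\delta})$ for every weight.
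\end{enumerate}
\end{thm}

\begin{rmq}\label{open}
We do not know whether $Z_p$ and $Z_\infty$ have the same growth exponent for every basic set. Hence, for a non-conformal set that carries no measure as in Corollary \ref{box}, the two bounds of Theorem \ref{main} are not known to match. Our lower bounds also say nothing about a prescribed weight, and they cannot hold for all weights: a hyperbolic automorphism of the torus with $g=1$ has a single resonance.
\end{rmq}

From now on, $C$ and $c$ denote positive constants that may change from line to line but never depend on $L$ or $h$. We fix $\Lambda\ge2$ that bounds both $\n{DT^{\pm1}}$ and the Lipschitz constants of $T^{\pm1}$ on $K$.

\section{Gevrey cutoffs}\label{cutoffs}

Fix finitely many $\sigma$-Gevrey charts $\kappa:U_\kappa\to\left]-2,2\right[^d$ such that the interiors of the sets $X_\kappa=\kappa^{-1}([-1,1]^d)$ cover $K$. For $R\ge1$, set
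\[
\n{g}_R=\max_\kappa\ \sup_{\alpha\in\N^d}\ \sup_{y\in[-1,1]^d}\frac{|\partial^\alpha(g\circ\kappa^{-1})(y)|}{R^{|\alpha|}|\alpha|!^\sigma}.
\]
For each weight this is finite when $R$ is large. Leibniz's rule gives $\n{fg}_{R+R'}\le\n f_R\n g_{R'}$. We also use the stability of the Gevrey class under composition, in its usual quantitative form: the constants $C,R$ of a composition are controlled by those of the two maps (see for instance \cite{KMR}).

The next lemma explains the scale $L^{1-\sigma}$: one can localize at this scale at the cost of a factor $e^{CL}$.

\begin{lm}\label{cut}
Let $0<\epsilon\le1$. There are $R_0,C$ such that the following holds for $L$ large and $h=L^{1-\sigma}$. To each Borel set $Q\subseteq M$ one can associate a weight $\theta_Q\ge0$, additively in $Q$, so that
\begin{enumerate}[label=(\roman*)]
\item $\n{\theta_Q}_{R_0}\le e^{CL}$;
\item $\theta_Q(x)=0$ if $B(x,\epsilon h)\cap Q=\emptyset$, and $\theta_Q(x)=1$ if $x\in K$ and $B(x,\epsilon h)\subseteq Q$;
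\item $\theta_Q$ is supported in a fixed compact subset of the union of the interiors of the $X_\kappa$.
\end{enumerate}
\end{lm}

\begin{proof}
Let $b>0$ be a small constant and $r_j=b\max(j,L)^{-\sigma}$ for $j\ge1$, so that $\sum r_j\le Cbh$. Let $\varphi$ be the infinite convolution of the uniform probability densities on the intervals $[-r_j,r_j]$, as in \cite[Theorem 1.3.5]{Hor}. It is a smooth probability density supported in $[-Cbh,Cbh]$. Letting one derivative fall on each of the first $k$ factors, we get
\[
\|\varphi^{(k)}\|_{L^1}\le\prod_{j\le k}r_j^{-1}\le b^{-k}(e^Lk!)^\sigma,
\]
because $\prod_{j\le k}\max(1,L/j)\le\sup_mL^m/m!\le e^L$. Choose Gevrey functions $\beta_\kappa\ge0$, supported in the interiors of the $X_\kappa$, whose sum is $1$ on $K$. Set
\[
\theta_Q=\sum_\kappa\beta_\kappa\cdot\big(\mathbf 1_{\kappa(Q\cap U_\kappa)}*\varphi^{\otimes d}\big)\circ\kappa .
\]
The bound on the derivatives of $\varphi$ gives (i). Property (ii) holds if $b$ is small enough, and (iii) is clear.
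\end{proof}

\section{The dynamical determinant as a Fredholm determinant}\label{matrix}

We denote the trace norm by $\n\cdot_1$. The point of the following proposition is the dependence on $h$ in (ii).

\begin{prop}\label{operator}
Let $R\ge1$. There are a Hilbert space, a constant $C$, and a linear map $g\mapsto\A_g$ from the weights with $\n g_R<\infty$ to the trace class operators on this space, such that:
\begin{enumerate}[label=(\roman*)]
\item $\n{\A_g}_1\le C\n g_R$ and $d_{T,g}(z)=\det(I-z\A_g)$;
\item if $g$ is supported in a ball of radius $3h$, then for every $\ell\ge1$ there is an operator $\B$ of rank at most $C(\ell+h\ell^\sigma)^d$ with $\n{\A_g-\B}_1\le C\n g_Re^{-\ell}$.
\end{enumerate}
\end{prop}

\subsection{Definition of the operator}
Choose continuous norms on $E^u$ and $E^s$ for which $DT^{-1}|_{E^u}$ and $DT|_{E^s}$ are strict contractions. For $x\in K$ and $\xi\in T_x^*M$, set
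\[
W_x(\xi)=\n{\xi|_{E^s_x}}^{1/\sigma}-\n{\xi|_{E^u_x}}^{1/\sigma}.
\]
This function is continuous and homogeneous of degree $1/\sigma$, and
\begin{equation}\label{escape}
W_x(\eta\circ D_xT)-W_{Tx}(\eta)\le-c|\eta|^{1/\sigma}\quad\text{for }\eta\in T^*_{Tx}M .
\end{equation}

Cover $K$ by finitely many open balls $U_\omega$, $\omega\in\Omega$, of small radius $\rho$ and with centers $x_\omega\in K$. For $\rho$ small, their union is an isolating neighborhood of $K$, and each $U_\omega$ lies in $X_{\kappa_\omega}$ for one of the fixed charts $\kappa_\omega$. Set $W_\omega(\xi)=W_{x_\omega}(\xi\circ D_{x_\omega}\kappa_\omega)$ for $\xi\in\R^d$. Let $F_{\omega\omega'}=\kappa_{\omega'}\circ T\circ\kappa_\omega^{-1}$, defined on $\kappa_\omega(U_\omega\cap T^{-1}U_{\omega'})$. If $\rho$ and $\epsilon_0>0$ are small enough, then for every $y$ in this domain
\begin{equation}\label{escape2}
|\xi-{}^tD_yF_{\omega\omega'}\eta|\le\epsilon_0(|\xi|+|\eta|)\ \Longrightarrow\ W_\omega(\xi)-W_{\omega'}(\eta)\le-c(|\xi|+|\eta|)^{1/\sigma}.
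\end{equation}
Indeed, by homogeneity we may assume that $|\xi|+|\eta|=1$. The limit case $\rho=\epsilon_0=0$ is then \eqref{escape}, and we conclude by compactness, since there are finitely many charts.

Choose Gevrey functions $\chi_\omega,\tilde\chi_\omega$ with compact support in $U_\omega$, such that $\sum\chi_\omega=1$ on $K$ and $\tilde\chi_\omega=1$ on $\supp\chi_\omega$. Put $G_{\omega\omega'}=(g\,\chi_\omega\cdot\tilde\chi_{\omega'}\circ T)\circ\kappa_\omega^{-1}$, extended by zero, and
\[
k_{\omega\omega'}(\xi,\eta)=\frac1{(2\pi)^d}\int G_{\omega\omega'}(y)e^{i(\eta\cdot F_{\omega\omega'}(y)-\xi\cdot y)}\,\mathrm dy\qquad(\xi,\eta\in\Z^d).
\]
For a small $\tau>0$, we let $\A_g$ be the matrix, acting on $\ell^2(\Omega\times\Z^d)$, whose entries are
\[
A_{\omega\omega'}(\xi,\eta)=e^{\tau W_\omega(\xi)}k_{\omega\omega'}(\xi,\eta)e^{-\tau W_{\omega'}(\eta)}.
\]

\begin{lm}\label{entries}
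If $\tau$ is small enough, depending on $R$, then $|A_{\omega\omega'}(\xi,\eta)|\le C\n g_R\exp(-c(|\xi|+|\eta|)^{1/\sigma})$.
\end{lm}

\begin{proof}
We drop the indices from $F$, $G$ and $k$, and write $\nu=|\xi|+|\eta|$. If the hypothesis of \eqref{escape2} holds at some $y\in\supp G$, the result follows from \eqref{escape2} and $|k|\le C\n g_R$.

Otherwise, the phase $\phi(y)=(\eta\cdot F(y)-\xi\cdot y)/\nu$ satisfies $|\nabla\phi|\ge\epsilon_0$ on $\supp G$. Let $b=\nabla\phi/|\nabla\phi|^2$. There are $C_1,R_1$, independent of $\xi,\eta$, such that on $\supp G$
\[
|\partial^\alpha b_j|\le C_1R_1^{|\alpha|}|\alpha|!^\sigma\quad\text{and}\quad|\partial^\alpha G|\le C\n g_RR_1^{|\alpha|}|\alpha|!^\sigma .
\]
Integrating by parts $m$ times, we get $|k|\le C\nu^{-m}\n{P^mG}_\infty$, where $Pu=\operatorname{div}(ub)$. We bound $P^mG$ by the majorant argument of \cite{J21}. It is a sum of $d^m$ expressions $\partial_{j_m}(b_{j_m}\cdots\partial_{j_1}(b_{j_1}G))$. By Leibniz's rule, each of them is a sum of products $\partial^{\alpha_0}G\prod_{l=1}^m\partial^{\alpha_l}b_{j_l}$ with $\sum|\alpha_l|=m$. For each product, $\prod|\alpha_l|!^\sigma\le m!^{\sigma-1}\prod|\alpha_l|!$. The sum of $\prod|\alpha_l|!$ over all these products is computed by replacing $G$ and the $b_j$ by the function $(1-s)^{-1}$ of one variable and evaluating at $s=0$. This gives $2^mm!$. Hence
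\[
|k|\le C\n g_R(2dC_1R_1/\nu)^mm!^\sigma .
\]
Taking $m=\lfloor c\nu^{1/\sigma}\rfloor$ with $c$ small yields $|k|\le C\n g_Re^{-c_1\nu^{1/\sigma}}$ for some $c_1>0$. Since $|W_\omega(\xi)|+|W_{\omega'}(\eta)|\le C\nu^{1/\sigma}$, the lemma follows for small $\tau$.
\end{proof}

\subsection{Proof of Proposition \ref{operator}}
The trace norm of a matrix is at most the sum of the moduli of its entries. So Lemma \ref{entries} gives $\n{\A_g}_1\le C\n g_R$.

Let us compute $\tr\A_g^m$. It is the absolutely convergent sum of $\prod_jk_{\omega_j\omega_{j+1}}(\xi_j,\xi_{j+1})$ over all sequences $(\omega_j,\xi_j)$ indexed by $\Z/m\Z$, since the exponential factors cancel. Fix the $\omega_j$, and write $F_j,G_j$ for $F_{\omega_j\omega_{j+1}},G_{\omega_j\omega_{j+1}}$. Inserting the factor $\prod e^{-\epsilon|\xi_j|^2}$, we find that the sum over the $\xi_j$ is
\begin{equation}\label{heat}
\lim_{\epsilon\to0}\int\prod_jG_j(y_j)\,q_\epsilon(F_j(y_j)-y_{j+1})\,\mathrm dy_0\cdots\mathrm dy_{m-1},
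\end{equation}
where $q_\epsilon$ is the heat kernel of $\R^d/2\pi\Z^d$. Its arguments lie in $[-2,2]^d$, so only its peak at the origin contributes. The zeros of the map $(y_j)\mapsto(F_j(y_j)-y_{j+1})$ correspond to the points $x=T^mx$ such that $T^jx\in U_{\omega_j}$ for all $j$. These points belong to $K$, and the Jacobian of the map at such a zero has modulus $|\det(I-D_xT^m)|\ne0$. Thus \eqref{heat} equals
\[
\sum_{\substack{x\in K\\T^mx=x}}\frac{\prod_jg(T^jx)\chi_{\omega_j}(T^jx)}{|\det(I-D_xT^m)|}.
\]
Summing over the $\omega_j$ and comparing with \eqref{det}, we get (i).

To prove (ii), it is enough to treat each block $(\omega,\omega')$ separately. Let $\nu=C_2\ell^\sigma$. By Lemma \ref{entries}, if $C_2$ is large, deleting the entries with $\max(|\xi|,|\eta|)>\nu$ changes the block by at most $C\n g_Re^{-\ell}$ in trace norm. There remain at most $e^{C\ell}$ entries, and for them $e^{\tau W_\omega(\xi)-\tau W_{\omega'}(\eta)}\le e^{C\ell}$.

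The support of $G_{\omega\omega'}$ lies within distance $Ch$ of a point $y_0$. In the remaining entries, replace $e^{-i\xi\cdot y}$ by
\[
e^{-i\xi\cdot y_0}\sum_{j<m}\frac{(-i\xi\cdot(y-y_0))^j}{j!},\qquad m=\lceil C_3(\ell+h\ell^\sigma)\rceil .
\]
For $C_3$ large, the error is at most $(C\nu h)^m/m!\le e^{-m}$. It contributes at most $C\n g_Re^{C\ell-m}\le C\n g_Re^{-\ell}$ to the trace norm. On $\{|\xi|\le\nu\}$, each column of the new block is the product of $e^{\tau W_\omega(\xi)-i\xi\cdot y_0}$ by a polynomial in $\xi$ of degree less than $m$. Its rank is therefore at most $m^d$. \qed

\section{Upper bound}\label{upper}

Recall that $p-1=1/(\sigma d)$. The upper bound follows from an estimate on the Taylor coefficients in \eqref{det}.

\begin{prop}\label{coeff}
Let $R\ge1$. There are $C,c>0$ such that for all large $L$, all $n\ge1$ and all weights with $\n g_R<\infty$,
\[
|a_n(g)|\le\n g_R^n\exp\left(nL\left(C-c\Big(\frac n{L^dZ_p(L^{1-\sigma})}\Big)^{p-1}\right)\right).
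\]
\end{prop}

\begin{proof}
By homogeneity we may assume that $\n g_R\le1$. Let $h=L^{1-\sigma}$ and let $(x_v)_{v\in V}$ be a maximal $h$-separated subset of $K$. Split the closed $h$-neighborhood of $K$ into Borel sets $Q_v\subseteq B(x_v,2h)$. Apply Lemma \ref{cut} with $\epsilon=1$ and set $g_v=g\theta_{Q_v}$. Then $g_v$ is supported in $B(x_v,3h)$, we have $\sum g_v=g$ on $K$, and $\n{g_v}_{R+R_0}\le e^{CL}$. Let $\A_v=\A_{g_v}$ be given by Proposition \ref{operator} for the radius $R+R_0$. Consider the entire function of $t\in\C^V$
\[
D(t)=\det\Big(I-\sum_vt_v\A_v\Big)=\sum_{\mathbf n\in\N^V}c_{\mathbf n}t^{\mathbf n}.
\]
As $D(z,\dots,z)=d_{T,g}(z)$, we have $a_n(g)=\sum_{|\mathbf n|=n}c_{\mathbf n}$. Fix $\mathbf n=(n_v)$ with $|\mathbf n|=n$.

\smallskip
\emph{Step 1: the size of $c_{\mathbf n}$.} For trace class operators, we have $|\det(I+A)|\le\det(I+|A|)$ and $\det(I+|A+B|)\le\det(I+|A|)\det(I+|B|)$, see \cite{SS}. Hence $|D(t)|\le\prod_v\det(I+|t_v||\A_v|)$. Setting $t_v=0$ when $n_v=0$ and applying Cauchy's inequality in the other variables, we get
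\[
|c_{\mathbf n}|\le\prod_{v:\,n_v\ge1}\gamma_v,\qquad\gamma_v=\inf_{s>0}s^{-n_v}\det(I+s|\A_v|).
\]
Choose $C_1\ge1$ such that the bounds of Proposition \ref{operator} for $\A_v$ read $\n{\A_v}_1\le e^{C_1L}$ and $\n{\A_v-\B}_1\le e^{C_1L-\ell}$. The choice $s=e^{-C_1L}$ gives
\begin{equation}\label{small}
\log\gamma_v\le2C_1Ln_v .
\end{equation}
Now take $s=e^{uL}$ with $u\ge1$, and apply Proposition \ref{operator} (ii) with $\ell=(u+C_1)L$. Since $hL^\sigma=L$, the rank of $\B$ is at most $Cu^{\sigma d}L^d$. The singular values of $s\A_v$ beyond this rank have sum at most $s\n{\A_v-\B}_1\le1$, and the others are at most $e^{(u+C_1)L}$. Therefore
\[
\log\det(I+s|\A_v|)\le C_2u^{\sigma d+1}L^{d+1}.
\]
If $n_v\ge2C_2L^d$, we choose $u=(n_v/(2C_2L^d))^{p-1}$ and obtain $\log\gamma_v\le-\frac12uLn_v$. Otherwise we use \eqref{small}. In both cases $\log\gamma_v\le Ln_v(C-c(n_v/L^d)^{p-1})$, so that
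\begin{equation}\label{size}
\log|c_{\mathbf n}|\le CLn-cL^{1-d(p-1)}\sum_vn_v^p .
\end{equation}

\emph{Step 2: the multi-indices that occur.} For $t$ small, $D(t)$ is the value at $z=1$ of the determinant \eqref{det} for the weight $\sum t_vg_v$. Each monomial in the exponent of \eqref{det} has the form $t_{v_0}\cdots t_{v_{m-1}}$, where $T^jx\in B(x_{v_j},3h)$ for some point $x=T^mx$ of $K$. Each monomial of $D$ is a product of such monomials. Hence, if $c_{\mathbf n}\ne0$, there are points $y_1,\dots,y_n\in K$ and labels $v(1),\dots,v(n)\in V$ with the following properties: $y_k\in B(x_{v(k)},3h)$, each label $v$ is used $n_v$ times, and $\mu=\frac1n\sum\delta_{y_k}$ is $T$-invariant.

Write $v\sim w$ if $\dist(x_v,x_w)\le7h$. Each $v$ is related to a bounded number of $w$, and $\dist(y_k,y_l)\le h$ implies $v(k)\sim v(l)$. Consequently,
\begin{equation}\label{support}
Z_p(h)^{1-p}\le\int\mu(B(x,h))^{p-1}\,\mathrm d\mu(x)\le n^{-p}\sum_v\Big(\sum_{w\sim v}n_w\Big)^p\le Cn^{-p}\sum_vn_v^p .
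\end{equation}

We insert \eqref{support} into \eqref{size}. The number of multi-indices of length $n$ is at most $(\#V)^n\le(Ch^{-d})^n\le e^{nL}$, so the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (i)]
Write $Z=Z_p(L^{1-\sigma})$. By Proposition \ref{coeff}, we have $|a_n(g)|e^{2Ln}\le e^{CLn}$ for all $n$, and $|a_n(g)|e^{2Ln}\le e^{-n}$ for $n\ge C'L^dZ$ if $C'$ is large. Thus $\log|d_{T,g}(z)|\le CL^{d+1}Z$ for $|z|\le e^{2L}$. Jensen's formula gives
\begin{equation}\label{jensen}
LN_g(e^{-L})\le\sup_{|z|\le e^{2L}}\log|d_{T,g}(z)|,
\end{equation}
which ends the proof.
\end{proof}

\section{Separated invariant sets}\label{separated}

The goal of this section is the following statement, which does not use Gevrey regularity.

\begin{prop}\label{packing}
There is $c_0>0$ such that, for all small $h$, the set $K$ contains a finite $T$-invariant set $\Gamma$ with $\#\Gamma\ge c_0Z_\infty(h)$, whose points are at mutual distance larger than $c_0h$.
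\end{prop}

We use two classical facts, see \cite[Theorem 6.4.15 and Proposition 6.4.16]{KH}. There are $C_0\ge1$ and $\lambda>1$ such that, for $\delta$ small:
\begin{enumerate}[label=(H\arabic*)]
\item if $(x_j)_{j\in\Z/m\Z}$ are points of $K$ with $\dist(Tx_j,x_{j+1})\le\delta$, there is $y=T^my$ in $K$ with $\dist(T^jy,x_j)\le C_0\delta$ for all $j$;
\item if $x,y\in K$ and $\dist(T^jx,T^jy)\le\delta$ for $|j|\le n$, then $\dist(x,y)\le C_0\lambda^{-n}\delta$.
\end{enumerate}

We also use the integrality theorem for flows. A \emph{circulation} on a finite directed multigraph is a non-negative function on the edges whose inflow and outflow agree at each vertex. Its \emph{mass} is the sum of its values. Suppose that integer upper bounds are imposed on the flow through each vertex, and possibly through the edges. If a circulation obeys these bounds, then some integer-valued circulation obeys them and has at least the same mass. This follows from the total unimodularity of incidence matrices, after replacing each vertex by an edge \cite{Sch}.

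Shadowing moves points, and may bring them very close to each other. To deal with this, we allow multiplicities at first and then remove them one by one. A \emph{configuration} is a finite set $I$ with a permutation $\pi$ and a map $y:I\to K$ such that $y_{\pi i}=Ty_i$. Its \emph{size} is $\#I$. It is \emph{$(m,h)$-sparse} if every $J\subseteq I$ with $\diam y(J)\le h$ has at most $m$ elements.

\begin{lm}\label{first}
There is an integer $m_0$ such that, for all small $h$, there is an $(m_0,h)$-sparse configuration of size at least $Z_\infty(h)/2$.
\end{lm}

\begin{proof}
Let $Z=Z_\infty(h)/2$ and choose $\mu\in\M$ with $\mu(B(x,h))\le1/Z$ for all $x\in K$. Let $(x_v)_{v\in V}$ be a maximal $h$-separated subset of $K$, and split $K$ into Borel sets $Q_v\subseteq B(x_v,h)$. Draw an edge $v\to w$ when $Q_v\cap T^{-1}Q_w\ne\emptyset$. By invariance of $\mu$, the numbers $Z\mu(Q_v\cap T^{-1}Q_w)$ form a circulation of mass $Z$, whose flow through each vertex is at most $1$. By integrality, there are vertex-disjoint cycles that cover a set $I$ of at least $Z$ vertices. Along these cycles $\dist(Tx_v,x_w)\le(1+\Lambda)h$. So (H1) provides a configuration $(y_v)_{v\in I}$ with $\dist(y_v,x_v)\le Ch$. As the $x_v$ are $h$-separated, it is $(m_0,h)$-sparse for some constant $m_0$.
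\end{proof}

\begin{lm}\label{thin}
There is $\epsilon>0$ such that the following holds for all small $h$ and all $m\ge2$. If there is an $(m,h)$-sparse configuration of size $s$, then there is an $(m-1,\epsilon h/2)$-sparse configuration of size at least $\frac{m-1}ms$.
\end{lm}

\begin{proof}
Choose $n$ with $C_0^2\lambda^{-n}\le1/4$, and then $\epsilon$ with $(\Lambda^n+2C_0)\epsilon\le1/2$. Let $(I,\pi,y)$ be the given configuration. Call \emph{cluster} a set $J\subseteq I$ with $\#J=m$ and $\diam y(J)\le\epsilon h$. By sparseness, distinct clusters are disjoint. Partition $I$ into classes that are either clusters or singletons, and denote by $[i]$ the class of $i$.

Consider the multigraph whose vertices are the classes, with one edge from $[i]$ to $[\pi i]$ for each $i\in I$. Impose the bound $1$ on the edges and singletons, and the bound $m-1$ on the clusters. The constant function $(m-1)/m$ is a circulation that obeys these bounds. By integrality, there is $I'\subseteq I$ with $\#I'\ge\frac{m-1}ms$, which contains no cluster, and such that $I'$ and $\pi(I')$ have the same number of elements in each class. We can thus choose a permutation $\pi'$ of $I'$ with $\pi'i\in[\pi i]$ for all $i\in I'$. Then $\dist(Ty_i,y_{\pi'i})\le\epsilon h$, and (H1) gives a configuration $(I',\pi',y')$ with $\dist(y_i,y_i')\le C_0\epsilon h$.

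Suppose that it is not $(m-1,\epsilon h/2)$-sparse. Then there is $J\subseteq I'$ with $\#J=m$ and $\diam y'(J)\le\epsilon h/2$. For $|k|\le n$, we have
\[
\diam y(\pi'^kJ)\le(\Lambda^n+2C_0)\epsilon h\le h/2 .
\]
If $\pi'^kJ$ met a cluster, the image under $y$ of their union would have diameter at most $h$. By sparseness the two sets would be equal, which is impossible because $I'$ contains no cluster. So for $i\in J$ and $|k|\le n$ the class of $\pi'^ki$ is a singleton, and hence $\pi'^ki=\pi(\pi'^{k-1}i)$. It follows that $y_{\pi'^ki}=T^ky_i$, and so $\dist(T^ky_i,T^ky_i')\le C_0\epsilon h$ for $|k|\le n$. By (H2), $\dist(y_i,y_i')\le\epsilon h/4$ for all $i\in J$. Therefore $\diam y(J)\le\epsilon h$. This means that $J$ is a cluster contained in $I'$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{packing}]
Start from Lemma \ref{first} and apply Lemma \ref{thin} $m_0-1$ times. We get a $(1,(\epsilon/2)^{m_0-1}h)$-sparse configuration of size at least $Z_\infty(h)/(2m_0)$. Its image is the required set.
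\end{proof}

\section{Lower bound}\label{lower}

We first treat one scale at a time.

\begin{lm}\label{onescale}
There are $R_0,C,c$ such that, for every large $L$, there are a weight $\psi_L\ge0$ and an integer $n_L$ with
\[
\n{\psi_L}_{R_0}\le e^{-L},\qquad cL^dZ_\infty(L^{1-\sigma})\le n_L\le CL^{\sigma d},\qquad|a_{n_L}(\psi_L)|\ge e^{-CLn_L}.
\]
Moreover, $\psi_L$ satisfies property (iii) of Lemma \ref{cut}.
\end{lm}

\begin{proof}
Let $h=L^{1-\sigma}$ and let $\Gamma$ be given by Proposition \ref{packing}. Apply Lemma \ref{cut} with $\epsilon=c_0/(2+2\Lambda)$ and $Q=\bigcup_{x\in\Gamma}B(x,\epsilon h)$, and write $\theta=\theta_Q$. Then $\theta=1$ on $\Gamma$.

Suppose that $\theta$ does not vanish on the orbit of a point $y\in K$. There are $x_j\in\Gamma$ with $\dist(T^jy,x_j)\le2\epsilon h$ for all $j\in\Z$. Then $\dist(Tx_j,x_{j+1})\le c_0h$, so $x_{j+1}=Tx_j$, and (H2) gives $y=x_0$. Thus only the orbits in $\Gamma$ contribute to $d_{T,\theta}$.

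Let $x\in\Gamma$ have minimal period $m$, and set $J=|\det D_xT^m|_{E^u}|$. Let $\zeta_1,\dots,\zeta_d$ be the eigenvalues of $D_xT^m|_{E^s}$ and of $D_xT^{-m}|_{E^u}$. They lie in the open unit disc and are real or come in conjugate pairs. Hence
\[
|\det(I-D_xT^{ml})|^{-1}=J^{-l}\prod_j(1-\zeta_j^l)^{-1}=\sum_{k\in\N^d}(J^{-1}\zeta^k)^l ,
\]
and the orbit of $x$ contributes to $d_{T,\theta}$ the entire factor $\prod_{k\in\N^d}(1-z^mJ^{-1}\zeta^k)$. As $J\le\Lambda^{dm}$ and $|\zeta_j|\ge\Lambda^{-m}$, each $k$ gives $m$ zeros of modulus at most $\Lambda^{d+|k|}$. Consequently $N_\theta(e^{-L})\ge cL^d\#\Gamma$.

By \eqref{jensen}, the supremum of $|d_{T,\theta}|$ on $\{|z|\le e^{2L}\}$ is at least $\exp(cL^{d+1}Z_\infty(h))$. So there is $n$ such that
\[
2^{n+1}|a_n(\theta)|e^{2Ln}\ge\exp(cL^{d+1}Z_\infty(h)).
\]
Since $\n\theta_{R_0}\le e^{CL}$, Proposition \ref{coeff} gives $|a_n(\theta)|\le e^{CLn}$, and therefore $n\ge cL^dZ_\infty(h)$. We also have $|a_n(\theta)|\ge e^{-3Ln}$. By Proposition \ref{coeff} again, this forces $n\le CL^dZ_p(h)\le CL^{\sigma d}$. It remains to take $n_L=n$ and $\psi_L=e^{-C'L}\theta$ with $C'$ large.
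\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (ii)]
For any weights $f_0$ and $f_1$, the function $t\mapsto a_n(f_0+tf_1)$ is a polynomial of degree at most $n$, in which the coefficient of $t^n$ is $a_n(f_1)$. Factoring it, we see that for $\eta>0$
\begin{equation}\label{roots}
|a_n(f_0+tf_1)|\ge\eta^n|a_n(f_1)|\quad\text{for $t$ outside $n$ discs of radius $\eta$.}
\end{equation}

Let $j$ range over the large integers, and let $s_j$ be independent random variables, uniform on $[0,1]$. Then $\psi=\sum_js_j\psi_j$ is a non-negative weight. Condition on all the variables but $s_j$, and apply \eqref{roots} with $\eta=e^{-j}$. We find that
\begin{equation}\label{probe}
|a_{n_j}(\psi)|\ge e^{-Cjn_j}
\end{equation}
except with probability at most $2n_je^{-j}$. These probabilities are summable. By the Borel--Cantelli lemma, we can fix the $s_j$ so that \eqref{probe} holds for all large $j$.

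Now let $g$ be any weight. By \eqref{roots} and \eqref{probe}, there is $C_1$ such that, for $j$ large,
\begin{equation}\label{big}
|a_{n_j}(g+t\psi)|\ge e^{-C_1jn_j}
\end{equation}
for $t$ outside $n_j$ discs of radius $e^{-j}$. Since $\sum n_je^{-\alpha j}<\infty$ for every $\alpha>0$, the set of $t$ for which \eqref{big} fails infinitely often has Hausdorff dimension zero. Fix $t$ outside this set and write $f=g+t\psi$.

By Proposition \ref{operator} and Lidskii's theorem, $d_{T,f}(z)=\prod_k(1-z\lambda_k)$, where the $\lambda_k$ are the resonances. By part (i) of the theorem and Lemma \ref{cap}, $\sum|\lambda_k|^{1/2}<\infty$. Let $\rho=e^{(C_1+1)j}$. When $|\lambda_k|<\rho^{-2}$ we have $\rho|\lambda_k|\le|\lambda_k|^{1/2}$. Thus \eqref{big} implies
\[
e^{jn_j}\le|a_{n_j}(f)|\rho^{n_j}\le\prod_k(1+\rho|\lambda_k|)\le C(1+C\rho)^{N_f(\rho^{-2})}.
\]
It follows that $N_f(e^{-2(C_1+1)j})\ge cn_j\ge cj^dZ_\infty(j^{1-\sigma})$ for $j$ large. Given $L$, take $j=\lfloor L/(2C_1+2)\rfloor$. The doubling property of $Z_\infty$ from Lemma \ref{cap} gives the lower bound on $N_f(e^{-L})$. The lower bound on the determinant follows from \eqref{jensen} and the same doubling property.
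\end{proof}

\section{Invariant capacities and proofs of Theorems \ref{conformal} and \ref{anosov}}\label{dimension}

In this section $\ell=\log(1/h)$, and $P_{top}$ denotes the topological pressure for $T|_K$. In both proofs we find a set that needs few balls to be covered but that every orbit visits often, and we apply Lemma \ref{cap}.

\subsection{Conformal basic sets}
Theorem \ref{conformal} follows from Theorem \ref{main} and the next proposition.

\begin{prop}
If $K$ is conformal and $1<q\le\infty$, then $\log Z_q(h)/\log(1/h)$ tends to $\delta_T$ as $h\to0$.
\end{prop}

Let $\varphi^u=\log\n{DT|_{E^u}}$ and $\varphi^s=-\log\n{DT|_{E^s}}$. Multiplying the conformal norms by suitable continuous functions, we may assume that $\varphi^u$ and $\varphi^s$ are positive. For $x\in K$ and $k\in\Z$, define $U_x(k)$ by $U_x(0)=0$ and $U_x(k+1)-U_x(k)=\varphi^u(T^kx)$. Define $S_x(k)$ in the same way from $\varphi^s$.

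We use the standard comparison of balls with Bowen balls on a conformal set (see \cite[\S22]{Pesin}). For every $\epsilon>0$ and every small enough $\epsilon_1>0$, there is $C$ such that, for $x,y\in K$ and $m,n\ge0$:
\begin{enumerate}[label=(B\arabic*)]
\item if $\dist(T^jx,T^jy)\le\epsilon_1$ for $-m\le j\le n$, then $\dist(x,y)\le C(e^{\epsilon n-U_x(n)}+e^{\epsilon m+S_x(-m)})$;
\item if $C\dist(x,y)\le\min(e^{-\epsilon n-U_x(n)},e^{-\epsilon m+S_x(-m)})$, then $\dist(T^jx,T^jy)\le\epsilon_1$ for $-m\le j\le n$.
\end{enumerate}
To see this, join $x$ to $y$ through the point of $W^u_{loc}(x)\cap W^s_{loc}(y)$. Near $T^jx$, the map $T$ multiplies small unstable distances by $e^{\varphi^u(T^jx)}$ and small stable distances by $e^{-\varphi^s(T^jx)}$, up to a factor $e^{\pm\epsilon}$.

\begin{proof}[Proof of the upper bound]
We may assume that $q<\infty$. Fix a small $\epsilon>0$. For $x\in K$, let $n=n(x)$ and $m=m(x)$ be the least positive integers with $U_x(n)\ge\ell$ and $-S_x(-m)\ge\ell$. Both are comparable to $\ell$. Put $s(x)=S_x(n)$ and $u(x)=-U_x(-m)$, and
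\[
Y=\{x\in K:\ u(x)s(x)\le(1+\epsilon)\ell^2\}.
\]

\emph{Step 1: every orbit visits $Y$ often.} Let $x\in K$ and let $\eta>0$ be small. Since $|S_x|\le C|U_x|$, the function $k\mapsto S_x(k)-\eta U_x(k)^2/\ell$ has a maximum on $\Z$, at some $k$ with $|k|\le C\ell/\eta$. Let $y=T^kx$ and $b=2\eta U_x(k)/\ell$. Write $U_+=U_y(n(y))$ and $S_-=-S_y(-m(y))$, which are both $\ell+O(1)$. Comparing the value at $k$ with the values at $k+n(y)$ and $k-m(y)$, we get
\[
s(y)\le bU_++\eta U_+^2/\ell\quad\text{and}\quad S_-\ge bu(y)-\eta u(y)^2/\ell .
\]
Hence $s(y)/U_+\le S_-/u(y)+C\eta$, and so $u(y)s(y)\le U_+S_-+C\eta\ell^2$. If $\eta$ is a small multiple of $\epsilon$ and $\ell$ is large, this means that $y\in Y$. Thus $K$ is covered by $O(\ell/\epsilon)$ iterates of $Y$, and $\mu(Y)\ge c\epsilon/\ell$ for all $\mu\in\M$.

\smallskip
\emph{Step 2: covering $Y$.} For $\vartheta\in[0,1]$, set $\varphi_\vartheta=\vartheta^2\varphi^u+(1-\vartheta)^2\varphi^s$. For $A,B>0$ we have
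\[
\min_{\vartheta\in[0,1]}\big(\vartheta^2A+(1-\vartheta)^2B\big)=\frac{AB}{A+B}.
\]
The definition of $\delta_T$ therefore gives $\Ent(\mu)\le\delta_T\int\varphi_\vartheta\,\mathrm d\mu$ for all ergodic $\mu$. By the variational principle, $P_{top}(-\delta_T\varphi_\vartheta)\le0$ for all $\vartheta$.

For $x\in Y$, the sums of $\varphi^u$ and $\varphi^s$ along $T^{-m}x,\dots,T^nx$ are $A=\ell+u(x)+O(1)$ and $B=\ell+s(x)+O(1)$. With $u=u(x)$ and $s=s(x)$, the definition of $Y$ gives
\[
(\ell+u)(\ell+s)\le\ell(2\ell+u+s)+\epsilon\ell^2,
\]
so that $AB/(A+B)\le(1+\epsilon/2)\ell+O(1)$. Consequently, for $\ell$ large, the sum of $\varphi_\vartheta$ along this segment is at most $(1+\epsilon)\ell$ for some $\vartheta$ in a finite set that depends only on $\epsilon$.

Split $Y$ into $O(\ell^2)$ pieces according to the values of $m$, $n$ and $\vartheta$. In each piece, choose a maximal subset that is $\epsilon_1$-separated over the times $-m\le j\le n$. By the bound on the pressure, it has at most $e^{\epsilon\ell+\delta_T(1+\epsilon)\ell}$ elements when $\ell$ is large. By (B1), the balls of radius $h^{1-C\epsilon}$ centered at these elements cover the piece. Hence $\cN(Y,h)\le h^{-\delta_T-C\epsilon}$ for $h$ small, with $C$ independent of $\epsilon$.

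By Step 1 and Lemma \ref{cap}, $\limsup_{h\to0}\log Z_q(h)/\ell\le\delta_T+C\epsilon$. We conclude by letting $\epsilon$ tend to $0$.
\end{proof}

\begin{proof}[Proof of the lower bound]
It is enough to consider $q=\infty$. Let $\mu\in\M$ be ergodic with positive entropy, write $\chi^u,\chi^s$ for its exponents, and let $\epsilon>0$ be small. We use Katok's approximation theorem, in the form \cite[Theorem 3.3]{ACW}. It provides a horseshoe $K'$, arbitrarily close to $\supp\mu$, with topological entropy larger than $\Ent(\mu)-\epsilon$, and all of whose invariant measures are as close to $\mu$ as we wish. Since $K$ is isolated, $K'\subseteq K$. We may thus assume that, for $x\in K'$ and $m,n\ge0$,
\[
U_x(n)\le(\chi^u+\epsilon)n+C\quad\text{and}\quad-S_x(-m)\le(\chi^s+\epsilon)m+C .
\]
Let $\mu'$ be the measure of maximal entropy of $K'$. By its Gibbs property \cite{Bowen}, for $\epsilon_1$ small and $x\in K'$, the set of points that stay $\epsilon_1$-close to the orbit of $x$ over the times $-m\le j\le n$ has measure at most $Ce^{-(m+n)(\Ent(\mu)-\epsilon)}$. By (B2), this set contains $K\cap B(x,2h)$ for some $n=\ell/(\chi^u+2\epsilon)+O(1)$ and $m=\ell/(\chi^s+2\epsilon)+O(1)$. Every ball of radius $h$ that meets $K'$ is contained in such a ball $B(x,2h)$. Therefore
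\[
\liminf_{h\to0}\frac{\log Z_\infty(h)}\ell\ge(\Ent(\mu)-\epsilon)\left(\frac1{\chi^u+2\epsilon}+\frac1{\chi^s+2\epsilon}\right).
\]
Let $\epsilon$ tend to $0$ and take the supremum over $\mu$.
\end{proof}

\subsection{Anosov diffeomorphisms}

\begin{proof}[Proof of Theorem \ref{anosov}]
Point (i) is the case $\delta=d$ of Corollary \ref{box}. Let us prove (ii).

Set $J^u=\log|\det DT|_{E^u}|$ and $J^s=-\log|\det DT|_{E^s}|$. These functions are H\"older, and $\log|\det DT|$ is cohomologous to $J^u-J^s$. We need three facts from \cite[Chapter 4]{Bowen}. First, $P_{top}(-J^u)=P_{top}(-J^s)=0$. Second, two H\"older functions with the same equilibrium state are cohomologous up to a constant. Third, a Bowen ball of small radius and length $n$ around $x$ has volume at most $C\exp(-\sum_{j<n}J^u(T^jx))$.

By convexity, $P_{top}(-\frac12(J^u+J^s))\le0$. If equality held, the equilibrium state of this function would be an equilibrium state for both $-J^u$ and $-J^s$. Then $J^u-J^s$ would be cohomologous to a constant, which must be $0$ since the two pressures agree. We would get $\log|\det DT|=w-w\circ T$ with $w$ continuous, and the density $e^w$ would be invariant, contrary to our assumption.

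Thus $P_{top}(-\frac12(J^u+J^s))<-\gamma$ for some $\gamma>0$. Covering $M$ by Bowen balls centered at a maximal separated set, and using bounded distortion, we obtain
\begin{equation}\label{jac}
\int_M|\det D_xT^{-n}|^{1/2}\,\mathrm dx=\int_M|\det D_xT^n|^{1/2}\,\mathrm dx\le Ce^{-\gamma n},
\end{equation}
where the equality is a change of variables. Take $n=\lfloor\ell/\log\Lambda\rfloor$ and
\[
Y=\{x:|\det D_xT^n|\ge1\}\cup\{x:|\det D_xT^{-n}|\ge1\}.
\]
For every $x$, either $x$ or $T^nx$ belongs to $Y$, so $\mu(Y)\ge1/2$ for all $\mu\in\M$. Since $\sum_{j\le n}\Lambda^jh\le2$, both Jacobians vary by a bounded factor on balls of radius $h$. By \eqref{jac}, the $h$-neighborhood of $Y$ has volume at most $Ce^{-\gamma n}$. Hence $\cN(Y,h)\le Ch^{-\delta}$ with $\delta=d-\gamma/\log\Lambda$. Lemma \ref{cap} gives $Z_p(h)\le Ch^{-\delta}$, and Theorem \ref{main} ends the proof.
\end{proof}

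\end{document}
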